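\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Pin}{\mathcal{P}^{\mathrm{in}}}
\newcommand{\Pout}{\mathcal{P}^{\mathrm{out}}}
\newcommand{\QI}{\mathbb{Q}^{\mathrm{in}}}
\newcommand{\QO}{\mathbb{Q}^{\mathrm{out}}}
\newcommand{\Ef}{\mathfrak{E}}
\DeclareMathOperator{\tr}{tr}

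\begin{document}

\title[A short derivation of Ericksen-Leslie theory]{A short derivation of Ericksen-Leslie theory from Landau-de Gennes theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang, Zhang and Zhang that justifies the Hilbert expansion of the Beris-Edwards system around a smooth solution of the general Ericksen-Leslie system. One linear estimate produces the terms of the expansion, the exact solution and the bound on the remainder.
\end{abstract}

\maketitle

\section{Introduction}

A nematic liquid crystal is a fluid whose elongated molecules share a preferred direction locally. This order is described by a distribution function in Doi-Onsager theory, by a tensor in Landau-de Gennes theory, and by a unit vector in Ericksen-Leslie theory. The last description should arise from the other two as a singular limit.

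For energy minimizers, the passage from tensors to vectors was studied by Majumdar-Zarnescu \cite{MZ}. For flows, Kuzuu-Doi \cite{KD} and E-Zhang \cite{EZ} obtained the Ericksen-Leslie system formally from the kinetic model, and Wang-Zhang-Zhang \cite{WZZ1} proved that limit. In \cite{WZZ}, Wang-Zhang-Zhang proved the corresponding theorem for the Beris-Edwards tensor model. Their scheme has since been adapted to other tensor models \cite{LWZ,LW,LX,LWZe}. Convergence results without an expansion are due to Xin-Zhang \cite{XZ}, for weak solutions in two dimensions, and to Feng-Hong-Mei \cite{FHM}, for strong solutions of the corotational model.

The purpose of this paper is to give a simpler proof of the main theorem of \cite{WZZ}. We begin by recalling the two models; see \cite{DG} for the physical background.

\subsection{Landau-de Gennes theory}

The order parameter $Q$ takes values in the space $\BQ$ of symmetric traceless $3\times3$ matrices. The energy density is $\ve^{-1}F_b+F_e$, where $\ve>0$ measures the relative strength of elasticity and
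\begin{align*}
F_b&=-\frac a2|Q|^2-\frac b3\tr Q^3+\frac c4|Q|^4,\\
F_e&=\frac12\big(L_1|\na Q|^2+L_2Q_{ij,j}Q_{ik,k}+L_3Q_{ij,k}Q_{ik,j}\big).
\end{align*}
We assume
\begin{equation}\label{ass}
a\ge0,\qquad b,c>0,\qquad L_1>0,\qquad L_1+L_2+L_3>0.
\end{equation}
The variational derivatives of the two parts are
\begin{align*}
\CJ(Q)&=-aQ-b\Big(Q^2-\frac13|Q|^2I\Big)+c|Q|^2Q,\\
(\CL Q)_{kl}&=-L_1\Delta Q_{kl}-\frac{L_2+L_3}2\Big(Q_{km,ml}+Q_{lm,mk}-\frac23\delta_{kl}Q_{ij,ij}\Big).
\end{align*}
Let $D$ and $\Omega$ be the symmetric and antisymmetric parts of the velocity gradient $\na v$. The Beris-Edwards system \cite{BE} on $\mathbb R^3$ reads
\begin{equation}\label{BE}
\left\{\begin{aligned}
&\pa_tv+v\cdot\na v+\na p=\na\cdot\big(\eta D+S_Q(M)+M\cdot Q-Q\cdot M+\sigma^d(Q)\big),\\
&\pa_tQ+v\cdot\na Q=S_Q(D)+\Omega\cdot Q-Q\cdot\Omega-\Gamma^{-1}M,\\
&\na\cdot v=0,\qquad M=\ve^{-1}\CJ(Q)+\CL Q.
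\end{aligned}\right.
\end{equation}
Here $-M$ is the molecular field, $\eta,\Gamma>0$, $\xi\in\mathbb R$, and
\begin{align*}
S_Q(A)&=\xi\Big(A\cdot\big(Q+\tfrac13I\big)+\big(Q+\tfrac13I\big)\cdot A-2(Q:A)\big(Q+\tfrac13I\big)\Big),\\
\sigma^d_{ij}(Q)&=-\frac{\pa F_e}{\pa Q_{kl,j}}Q_{kl,i}.
\end{align*}

\subsection{Ericksen-Leslie theory}

In the model of Ericksen and Leslie \cite{Er,Les}, the unknowns are the velocity and a unit vector field $n$. With $N=\pa_tn+v\cdot\na n-\Omega\cdot n$, they solve
\begin{equation}\label{EL}
\left\{\begin{aligned}
&\pa_tv+v\cdot\na v+\na p=\na\cdot(\sigma^L+\sigma^E),\qquad\na\cdot v=0,\\
&n\times(h-\gamma_1N-\gamma_2D\cdot n)=0.
\end{aligned}\right.
\end{equation}
The stresses and the field $h$ are
\begin{gather*}
\sigma^L=\alpha_1(nn:D)nn+\alpha_2nN+\alpha_3Nn+\alpha_4D+\alpha_5nn\cdot D+\alpha_6D\cdot nn,\\
\sigma^E_{ij}=-\frac{\pa E_F}{\pa n_{k,j}}n_{k,i},\qquad h=\na\cdot\frac{\pa E_F}{\pa(\na n)}-\frac{\pa E_F}{\pa n},
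\end{gather*}
where $E_F$ is the Oseen-Frank density:
\begin{align*}
2E_F={}&k_1(\na\cdot n)^2+k_2\big(n\cdot(\na\times n)\big)^2+k_3|n\times(\na\times n)|^2\\
&+(k_2+k_4)\big(\tr(\na n)^2-(\na\cdot n)^2\big).
\end{align*}

\subsection{Main result: the Ericksen-Leslie limit of the Beris-Edwards system}

Put $s=\frac{b+\sqrt{b^2+24ac}}{4c}$. The coefficients of the limit system, found in \cite{WZZ}, are
\begin{equation}\label{coef}
\begin{gathered}
k_1=k_3=(2L_1+L_2+L_3)s^2,\qquad k_2=2L_1s^2,\qquad k_4=L_3s^2,\\
\gamma_1=2\Gamma s^2,\qquad\gamma_2=-\tfrac23\Gamma\xi s(2+s),\\
\alpha_1=-\tfrac23\Gamma\xi^2s^2(3-2s)(1+2s),\qquad\alpha_4=\eta+\tfrac49\Gamma\xi^2(1-s)^2,\\
\alpha_2=\tfrac12(\gamma_2+\gamma_1),\qquad\alpha_3=\tfrac12(\gamma_2-\gamma_1),\\
\alpha_5=\tfrac13\Gamma\xi^2s(4-s)+\tfrac12\gamma_2,\qquad\alpha_6=\tfrac13\Gamma\xi^2s(4-s)-\tfrac12\gamma_2.
\end{gathered}
\end{equation}
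Given the director field $n$, set
\[
Q_0=s\big(nn-\tfrac13I\big),\qquad\CH=\CJ'(Q_0),\qquad\CM_\ve=\ve^{-1}\CH+\CL,
\]
and let $\Pout$ be the pointwise orthogonal projection onto the range of $\CH$. Let $X^m$ be the space of pairs $(v,Q)$ with $\na\cdot v=0$ and
\[
v\in C([0,T];H^m)\cap L^2(0,T;H^{m+1}),\quad Q\in C([0,T];H^{m+1})\cap L^2(0,T;H^{m+2}).
\]

\begin{theorem}\label{thm:main}
Let $k\ge13$ be an integer. Suppose that $(v_0,n)$ solves \eqref{EL}--\eqref{coef} on $[0,T]$, with $v_0,\na n\in C([0,T];H^k)$. Take any correctors $(v_1,v_2,Q_1,Q_2,Q_3)$ of the Hilbert expansion, which exist by Proposition \ref{prop:Hilbert}, and put
\begin{equation}\label{app}
v^a=v_0+\ve v_1+\ve^2v_2,\qquad Q^a=Q_0+\ve Q_1+\ve^2Q_2+\ve^3Q_3.
\end{equation}
For each $E_0>0$ there are $\ve_0,E_1>0$ with the following property. If $0<\ve<\ve_0$, $\na\cdot v_{0R}=0$ and
\begin{equation}\label{data}
\|v_{0R}\|_{H^2}+\|Q_{0R}\|_{H^3}+\ve^{-1}\|\Pout Q_{0R}\|_{L^2}\le E_0,
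\end{equation}
then \eqref{BE} has exactly one solution on $[0,T]$ with $(v^\ve,Q^\ve-Q_0)\in X^2$ and initial value $(v^a,Q^a)(0)+\ve^3(v_{0R},Q_{0R})$. It satisfies
\[
v^\ve=v^a+\ve^3v_R,\qquad Q^\ve=Q^a+\ve^3Q_R,\qquad\sup_{0\le t\le T}\Ef\big(Q_R(t),v_R(t)\big)\le E_1,
\]
where
\begin{align*}
\Ef(Q,v)={}&\|v\|_{L^2}^2+\|Q\|_{L^2}^2+\langle\CM_\ve Q,Q\rangle+\ve^2\big(\|\na v\|_{L^2}^2+\langle\CM_\ve\pa_iQ,\pa_iQ\rangle\big)\\
&+\ve^4\big(\|\Delta v\|_{L^2}^2+\langle\CM_\ve\Delta Q,\Delta Q\rangle\big).
\end{align*}
\end{theorem}

\begin{remark}
For $k\ge20$ this is \cite[Theorem 1.1]{WZZ}. The condition $b,c>0$ is implicit there, since the formulas for $s$ and $\CH^{-1}$ divide by these constants. The proof below also gives bounds without the weights of $\Ef$; see Remark \ref{rem:more}.
\end{remark}

\begin{remark}
As in \cite{WZZ}, the divergence of a matrix acts on its second index. The customary labelling of the Leslie coefficients, in which $\gamma_1=\alpha_3-\alpha_2$ and $\gamma_2=\alpha_6-\alpha_5$, is obtained by exchanging $\alpha_2$ with $\alpha_3$ and $\alpha_5$ with $\alpha_6$.
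\end{remark}

We now outline the argument. The difficulty is that the large operator $\ve^{-1}\CH$ depends on $(t,x)$, so differentiating it creates errors of size $\ve^{-1}$. In \cite{WZZ}, the errors from space derivatives are offset by the weights in $\Ef$. The error from the time derivative is controlled through an explicit inverse of $\CH$ and a trace identity on its kernel. The remainder equation is then estimated term by term at three levels. The correctors need their own dissipation estimate, and the solution comes from a local existence theorem and continuation. For a biaxial model, Li-Xu \cite{LX} treat the time derivative by an eigen-decomposition and keep the rest of this scheme.

We use instead that $\CH$ varies only by rotation. Subtracting this rotation from $\pa_t$ and $\pa_i$ gives derivatives that commute with $\CH$ exactly (Lemma \ref{lem:key}). The linearized system then keeps its form under differentiation, and a single $L^2$ energy identity gives estimates of every order, uniform in $\ve$ and without weights (Proposition \ref{prop:linear}). We apply them twice. Their limit as $\ve\to0$ solves the equations for the correctors. For $\ve>0$ they make the remainder equation a contraction, which gives existence and the bound together. The nonlinear terms enter only through a count of powers of $\ve$.

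Several ingredients are borrowed. From \cite{WZZ} we take the ansatz, the lowest-order energy with its cancellation, the substitution $\ve^{-1}\CH=\CM_\ve-\CL$, and the fact in Lemma \ref{lem:spec}(ii). All of these are verified below. The modified derivative is the one in Kato's adiabatic theorem \cite{Kato}. Its effect is to let $\ve^{-1}\CH$ behave like the large constant-coefficient operators of Klainerman-Majda \cite{KM}. A rotation adapted to the unknown tensor is used for nonlinear estimates in \cite{FHM}. Treating the remainder of a Hilbert expansion as a weakly nonlinear problem goes back to Caflisch \cite{Caf}.

\medskip
\noindent{\bf Notations.} For vectors, $ne$ means $n\otimes e$. A dot denotes the matrix product, and $A:B=A_{ij}B_{ij}$. We write $f_{,i}=\pa_if$, $(\na v)_{ij}=\pa_jv_i$ and $(\na\cdot\sigma)_i=\pa_j\sigma_{ij}$. The $L^2(\mathbb R^3)$ inner product is $\langle\cdot,\cdot\rangle$, the Leray projection is $\BP$, and $L^pH^m=L^p(0,T;H^m)$. All velocity fields are divergence free. The solution $(v_0,n)$ is fixed, and constants $C$ do not depend on $\ve$.

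\section{The linearized operator}

\subsection{The spectrum of $\CH$}

The space $\BQ$ is the orthogonal sum of
\[
\BQ^0=\mathbb R\big(nn-\tfrac13I\big),\qquad\BQ^1=\{ne+en:\ e\perp n\},\qquad\BQ^2=\{A\in\BQ:\ A\cdot n=0\}.
\]
Put $\QI=\BQ^1$ and $\QO=\BQ^0\oplus\BQ^2$. Thus $\QO$ consists of the tensors that have $n$ as an eigenvector. The projections onto $\BQ^0$ and $\QI$ are
\begin{equation}\label{proj}
\mathcal P^0A=\tfrac32(A:nn)\big(nn-\tfrac13I\big),\qquad\Pin A=nn\cdot A+A\cdot nn-2(A:nn)nn.
\end{equation}

\begin{lemma}\label{lem:spec}
{\rm(i)} We have $\CJ(Q_0)=0$. On $\BQ^0,\BQ^1,\BQ^2$ respectively, $\CH$ is multiplication by
\[
\tfrac13s(4cs-b)>0,\qquad0,\qquad bs>0,
\]
and $S_{Q_0}$ is multiplication by
\[
\mu_0=\tfrac23\xi(1-s)(1+2s),\qquad\mu_1=\tfrac13\xi(2+s),\qquad\mu_2=\tfrac23\xi(1-s).
\]

{\rm(ii)} If $q\in\QI$, then $\CJ''(Q_0)[q,q]\in\QO$.

{\rm(iii)} The symbol of $\CL$ is symmetric on $\BQ$ and bounded below by $L_0|\zeta|^2$, where $L_0=\min(L_1,L_1+L_2+L_3)>0$.
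\end{lemma}

\begin{proof}
The identity $2cs^2-bs-3a=0$ gives $\CJ(Q_0)=\frac13(2cs^2-bs-3a)Q_0=0$ and
\begin{equation}\label{H}
\CH A=bs\big(A-nn\cdot A-A\cdot nn+\tfrac23(A:nn)I\big)+2cs^2(A:nn)\big(nn-\tfrac13I\big).
\end{equation}
Also
\[
S_{Q_0}(A)=\xi\Big(s(nn\cdot A+A\cdot nn)+\tfrac{2(1-s)}3A-2s(A:nn)\big(s\,nn+\tfrac{1-s}3I\big)\Big).
\]
The pair $(nn\cdot A+A\cdot nn,\ A:nn)$ equals $(\frac43nn,\frac23)$ for $A=nn-\frac13I$, equals $(A,0)$ on $\BQ^1$, and vanishes on $\BQ^2$. This proves (i).

For $q=ne+en$ with $e\perp n$, we have $Q_0:q=0$ and $q^2=ee+|e|^2nn$. Hence $n$ is an eigenvector of
\[
\tfrac12\CJ''(Q_0)[q,q]=-b\big(q^2-\tfrac13|q|^2I\big)+c|q|^2Q_0,
\]
which is (ii). The symbol of $\CL$ has bilinear form $L_1|\zeta|^2A:B+(L_2+L_3)(A\cdot\zeta)\cdot(B\cdot\zeta)$. Since $|A\cdot\zeta|\le|A||\zeta|$, (iii) follows from \eqref{ass}.
\end{proof}

In particular, $\Pout=1-\Pin$, and the quantities $\CH A:A$, $|\CH A|^2$ and $|\Pout A|^2$ are comparable. The operator $\CH$ is invertible on $\QO$, and $\CH^{-1}\Pout$ is polynomial in $n$.

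\subsection{A key lemma}

For $\nu\in\{t,1,2,3\}$, define
\[
\omega_\nu=(\pa_\nu n)n-n(\pa_\nu n),\qquad\CA_\nu Q=\omega_\nu\cdot Q-Q\cdot\omega_\nu,\qquad\cD_\nu=\pa_\nu-\CA_\nu.
\]
Since $\omega_\nu$ is antisymmetric, $\CA_\nu$ is skew-adjoint on matrices and preserves $\BQ$.

\begin{lemma}\label{lem:key}
For every $\BQ$-valued field $Q$,
\[
\cD_\nu(\CH Q)=\CH(\cD_\nu Q),\qquad\tfrac12\pa_\nu(\CH Q:Q)=\CH Q:\cD_\nu Q.
\]
\end{lemma}

\begin{proof}
The operator $\cD_\nu$ obeys the Leibniz rule for matrix products, and $\pa_\nu(A:B)=\cD_\nu A:B+A:\cD_\nu B$. Clearly $\cD_\nu I=0$, and $\omega_\nu\cdot n=\pa_\nu n$ gives $\cD_\nu(nn)=0$. So $\cD_\nu$ passes through every term of \eqref{H}. The second identity follows because $\CH$ is symmetric.
\end{proof}

We also record the regularity of the coefficients. The director equation in \eqref{EL} reads
\begin{equation}\label{nt}
\pa_tn=-v_0\cdot\na n+\Omega_0\cdot n+\gamma_1^{-1}(I-nn)\cdot(h-\gamma_2D_0\cdot n).
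\end{equation}
Hence $\pa_tn\in L^\infty H^{k-1}$, and Sobolev embedding gives, for $i=1,2,3$,
\begin{equation}\label{omega}
\omega_i\in L^\infty W^{k-2,\infty},\qquad\omega_t,\ \pa_t\omega_i\in L^\infty W^{k-4,\infty}.
\end{equation}

\section{Uniform estimates for the linearized system}

\subsection{The linearized system}

Let $\kappa$ be a traceless matrix with symmetric part $D$ and antisymmetric part $\Omega$. For $Q,M\in\BQ$, put
\[
K_Q\kappa=S_Q(D)+\Omega\cdot Q-Q\cdot\Omega,\qquad K_Q^*M=S_Q(M)+M\cdot Q-Q\cdot M.
\]
The map $S_Q:\BQ\to\BQ$ is symmetric and the trace is cyclic, so
\begin{equation}\label{dual}
K_Q^*M:\kappa=M:K_Q\kappa.
\end{equation}
For a matrix field $G$ and a $\BQ$-valued field $F$, let $\CT(G,F)=(\BP\na\cdot G,F)$. Write $u=(v,Q)$ and
\begin{align*}
\Lambda_Q(\kappa,M)&=\big(\eta D+K_Q^*M,\ K_Q\kappa-\Gamma^{-1}M\big),\\
\Phi(u,M)&=\Lambda_Q(\na v,M)+\big(\sigma^d(Q)-vv,\ -v\cdot\na Q\big).
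\end{align*}
After the pressure is eliminated, \eqref{BE} becomes
\begin{equation}\label{BE2}
\pa_tu=\CT\Phi(u,M),\qquad M=\ve^{-1}\CJ(Q)+\CL Q.
\end{equation}
Note that $\Phi$ is a polynomial in $(v,Q,\na Q,\na v,M)$ which is affine in $(\na v,M)$.

We abbreviate $K=K_{Q_0}$ and $\Lambda=\Lambda_{Q_0}$, and consider the linear system
\begin{equation}\label{lin}
\pa_tu=\CT\big[\Lambda(\na v,M)+\ell u+f\big],\qquad M=\ve^{-1}\CH Q+\CL Q.
\end{equation}
Here $f=(G,F)$ is given, and $\ell u$ is a linear function of $(v,Q,\na Q)$ with coefficients depending on $(t,x)$. With $M$ as in \eqref{lin}, define
\begin{align*}
|u|_m^2&=\|v\|_{H^m}^2+\|Q\|_{H^{m+1}}^2+\ve^{-1}\|\CH Q\|_{H^m}^2,\\
\|u\|_{m,\tau}^2&=\sup_{0\le t\le\tau}|u(t)|_m^2+\int_0^\tau\big(\|\na v\|_{H^m}^2+\|M\|_{H^m}^2\big)\,dt.
\end{align*}
For fixed $\ve$, Lemma \ref{lem:spec}(iii) shows that $\|\cdot\|_{m,T}$ is equivalent to the norm of $X^m$.

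\subsection{Uniform energy estimates}

\begin{proposition}\label{prop:linear}
Let $0\le m\le k-3$ be an integer, and let the coefficients of $\ell$ lie in $L^\infty W^{m,\infty}$. For every $\ve>0$, $f\in L^2H^m$ and $u(0)\in H^m\times H^{m+1}$, the system \eqref{lin} has a unique solution in $X^m$, and
\begin{equation}\label{est}
\|u\|_{m,\tau}\le C\big(|u(0)|_m+\|f\|_{L^2(0,\tau;H^m)}\big),\qquad0\le\tau\le T.
\end{equation}
The constant is independent of $\ve$ and $\tau$, and depends on $\ell$ only through a bound for its coefficients.
\end{proposition}

\begin{proof}
We first show, by induction on $m$, that when $\ell=0$ every solution in $X^m$ satisfies
\begin{equation}\label{est0}
\|u\|_{m,\tau}^2\le C|u(0)|_m^2+C\int_0^\tau\big(\|f\|_{H^m}^2+|u|_m^2\big)\,dt.
\end{equation}
For general $\ell$ we apply this with source $f+\ell u$. Since $\|\ell u\|_{H^m}\le C|u|_m$, Gronwall's inequality then gives \eqref{est}, and hence uniqueness.

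\smallskip
{\bf Step 1. The case $m=0$.}
For a solution in $X^0$ we have $\pa_tv\in L^2H^{-1}$ and $\pa_tQ\in L^2L^2$, which justifies the following computation. By Lemma \ref{lem:key},
\begin{align*}
\frac12\frac d{dt}\langle M,Q\rangle&=\langle\ve^{-1}\CH Q,\pa_tQ-\CA_tQ\rangle+\langle\CL Q,\pa_tQ\rangle\\
&=\langle M,\pa_tQ\rangle-\langle M-\CL Q,\CA_tQ\rangle.
\end{align*}
Test the equation for $v$ with $v$, and the equation for $Q$ with $M$. The terms containing $K$ and $K^*$ cancel by \eqref{dual}, leaving
\begin{multline*}
\frac12\frac d{dt}\big(\|v\|_{L^2}^2+\langle M,Q\rangle\big)+\frac\eta2\|\na v\|_{L^2}^2+\frac1\Gamma\|M\|_{L^2}^2\\
=-\langle G,\na v\rangle+\langle M,F-\CA_tQ\rangle+\langle\CL Q,\CA_tQ\rangle.
\end{multline*}
One integration by parts bounds the last term by $C\|Q\|_{H^1}^2$. The equation for $Q$ also gives
\[
\frac d{dt}\|Q\|_{L^2}^2\le C\|Q\|_{L^2}\big(\|\na v\|_{L^2}+\|M\|_{L^2}+\|F\|_{L^2}\big).
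\]
By Lemma \ref{lem:spec}, $\|v\|_{L^2}^2+\|Q\|_{L^2}^2+\langle M,Q\rangle$ is comparable to $|u|_0^2$, uniformly in $\ve$. Adding the two relations and using Young's inequality gives \eqref{est0}.

\smallskip
{\bf Step 2. From $m-1$ to $m$.}
For $i=1,2,3$, put $u^i=(\pa_iv,\cD_iQ)\in X^{m-1}$ and $M^i=\CM_\ve\cD_iQ$. By Lemma \ref{lem:key}, the difference
\[
R_i:=\cD_iM-M^i=\CL(\CA_iQ)-\CA_i\CL Q
\]
does not involve $\ve$. By \eqref{omega}, $\|R_i\|_{H^{m-1}}\le C\|Q\|_{H^{m+1}}$. Apply $\pa_i$ to the equation for $v$ and $\cD_i$ to the equation for $Q$. We find that $u^i$ again solves \eqref{lin}, with $\ell=0$ and source $f^i=(G^i,F^i)$ given by
\begin{align*}
G^i&=\pa_iG+(\pa_iK^*)M+K^*(R_i+\CA_iM),\\
F^i&=\cD_iF+(\pa_iK-\CA_iK)\na v-\Gamma^{-1}R_i-(\pa_t\CA_i)Q.
\end{align*}
By \eqref{omega},
\[
\|f^i\|_{H^{m-1}}\le C\big(\|f\|_{H^m}+|u|_m+\|M\|_{H^{m-1}}\big).
\]
The identities
\[
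\pa_i(\CH Q)=\CH\cD_iQ+\CA_i\CH Q,\qquad\pa_iM=M^i+R_i+\CA_iM
\]
show that $|u^i|_{m-1}\le C|u|_m$ and
\[
\|u\|_{m,\tau}^2\le C\Big(\|u\|_{m-1,\tau}^2+\sum_i\|u^i\|_{m-1,\tau}^2+\int_0^\tau|u|_m^2\,dt\Big).
\]
Now apply \eqref{est0} of order $m-1$, first to $u$, which also bounds $\int_0^\tau\|M\|_{H^{m-1}}^2dt$, and then to each $u^i$. This gives \eqref{est0} of order $m$.

\smallskip
{\bf Step 3. Existence.}
Fix $\ve$. We use the method of continuity: for $\theta\in[0,1]$, replace $K,K^*,\ell,\ve^{-1}$ by $\theta K,\theta K^*,\theta\ell,\theta\ve^{-1}$. Steps 1 and 2 are unchanged, so solutions are bounded in $X^m$ by their data, uniformly in $\theta$. At $\theta=0$ the system is
\[
\pa_tv-\tfrac\eta2\Delta v=\BP\na\cdot G,\qquad\pa_tQ+\Gamma^{-1}\CL Q=F.
\]
By Lemma \ref{lem:spec}(iii), the Fourier transform solves it in $X^m$. The map $u\mapsto\Lambda(\na v,M)+\ell u$ is bounded from $X^m$ to $L^2H^m$ and is polynomial in $\theta$. A Neumann series therefore extends solvability by steps of fixed length in $\theta$, up to $\theta=1$.
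\end{proof}

Because the estimate is uniform, it also solves the limit problem.

\begin{corollary}\label{cor:limit}
In Proposition \ref{prop:linear}, suppose that $\Pout Q(0)=0$. Then there are $v\in L^\infty H^m$, $Q\in L^\infty H^{m+1}$ and $M\in L^2H^m$, with the given value of $u(0)$, such that
\begin{equation}\label{lim}
\pa_tu=\CT\big[\Lambda(\na v,M)+\ell u+f\big],\qquad\Pout Q=0,\qquad\Pin(M-\CL Q)=0.
\end{equation}
\end{corollary}

\begin{proof}
Here $|u(0)|_m$ does not depend on $\ve$. By \eqref{est}, the solutions of \eqref{lin} are bounded in the stated spaces, and $\|\CH Q\|_{L^\infty H^m}\le C\ve^{1/2}$. Each of them satisfies the first and third equations of \eqref{lim}, which are linear and do not contain $\ve$. Take a weak-$*$ limit along a sequence $\ve\to0$. The initial value is retained because $\pa_tu$ is bounded in $L^2H^{m-1}$.
\end{proof}

\section{Hilbert expansion}

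\subsection{The equations for the correctors}

Let $u^a=(v^a,Q^a)$ be as in \eqref{app}, and put $u_j=(v_j,Q_j)$. Since $\CJ(Q_0)=0$, the field
\[
M^a=\ve^{-1}\CJ(Q^a)+\CL Q^a
\]
is a polynomial in $\ve$. Its first three coefficients are
\begin{equation}\label{Mj}
M_j=\CL Q_j+\CH Q_{j+1}+B_j,\qquad j=0,1,2,
\end{equation}
where
\[
B_0=0,\quad B_1=\tfrac12\CJ''(Q_0)[Q_1,Q_1],\quad B_2=\CJ''(Q_0)[Q_1,Q_2]+\tfrac16\CJ'''[Q_1,Q_1,Q_1].
\]
Let $\Phi_j$ be the coefficient of $\ve^j$ in $\Phi(u^a,M^a)$. Then $\Phi_0=\Phi(u_0,M_0)$ and
\[
\Phi_j=\Lambda(\na v_j,M_j)+\ell_0u_j+g_j,\qquad j=1,2.
\]
Here $\ell_0u$ is linear in $(v,Q,\na Q)$, with coefficients polynomial in $n,\na n,v_0,\na v_0,M_0$. Moreover $g_1=0$, and $g_2$ is a quadratic form in $(u_1,\na u_1,M_1)$ with coefficients of the same kind.

Comparing powers of $\ve$ in \eqref{BE2} gives
\begin{equation}\label{hier}
\pa_tu_j=\CT\Phi_j,\qquad j=0,1,2.
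\end{equation}
By \emph{correctors} we mean any solution $(v_1,v_2,Q_1,Q_2,Q_3)$ of \eqref{Mj}--\eqref{hier} with $\Pin Q_3=0$ and
\[
v_j\in L^\infty H^{k-3j},\quad Q_j\in L^\infty H^{k+1-3j}\quad(j=1,2),\qquad Q_3\in L^\infty H^{k-7}.
\]

\subsection{Derivation of the Ericksen-Leslie system}

For $j=0$, the second component of \eqref{hier} says exactly that
\begin{equation}\label{M0}
M_0=\Gamma\big(K\na v_0-\pa_tQ_0-v_0\cdot\na Q_0\big)=\Gamma\big(S_{Q_0}(D_0)-s(nN+Nn)\big).
\end{equation}

\begin{proposition}\label{prop:EL}
With $M_0$ defined by \eqref{M0}, the system \eqref{EL}--\eqref{coef} for $(v_0,n)$ is equivalent to
\[
\pa_tu_0=\CT\Phi(u_0,M_0),\qquad\Pin(M_0-\CL Q_0)=0.
\]
\end{proposition}

\begin{proof}
We begin with the elastic terms. Using only $|n|=1$ and $n\cdot n_{,j}=0$, we compute
\[
2F_e(\na Q_0)=s^2\big(2L_1|\na n|^2+L_2(\na\cdot n)^2+L_3\tr(\na n)^2+(L_2+L_3)|n\cdot\na n|^2\big).
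\]
Since $|\na n|^2=\tr(\na n)^2+|\na\times n|^2$ and $|n\cdot\na n|=|n\times(\na\times n)|$, this is the pointwise identity
\[
F_e(\na Q_0)=E_F(n,\na n).
\]
We differentiate it in two ways. First, for fixed $i,j$, replace $n_{,j}$ by $n_{,j}+\delta n_{,i}$. This respects the constraints and replaces $\pa_jQ_0$ by $\pa_jQ_0+\delta\pa_iQ_0$. The derivative at $\delta=0$ gives $\sigma^d(Q_0)=\sigma^E$. Second, replace $n$ by $(n+\delta e)/|n+\delta e|$, where $e\perp n$ has compact support. Differentiating and integrating in $x$, we obtain, since $e$ is arbitrary,
\[
s\,\CL Q_0:(ne+en)=-h\cdot e\qquad\text{for all }e\perp n.
\]

By Lemma \ref{lem:spec} and \eqref{M0}, and since $\gamma_2=-2\Gamma s\mu_1$,
\[
\Pin M_0=nw+wn,\qquad\text{where }2sw=-\gamma_1N-\gamma_2(I-nn)\cdot D_0\cdot n.
\]
Hence $s(M_0-\CL Q_0):(ne+en)=(h-\gamma_1N-\gamma_2D_0\cdot n)\cdot e$. So $\Pin(M_0-\CL Q_0)=0$ is the director equation.

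It remains to identify the viscous stress. Elements of $\QO$ commute with $Q_0$, so
\[
M_0\cdot Q_0-Q_0\cdot M_0=s(wn-nw)=\frac{\gamma_1}2(nN-Nn)+\frac{\gamma_2}2(nn\cdot D_0-D_0\cdot nn).
\]
By Lemma \ref{lem:spec},
\[
S_{Q_0}(M_0)=\Gamma\big(\mu_2^2+(\mu_1^2-\mu_2^2)\Pin+(\mu_0^2-\mu_2^2)\mathcal P^0\big)D_0+\frac{\gamma_2}2(nN+Nn).
\]
Insert \eqref{proj} and use the three scalar identities
\begin{gather*}
\eta+\Gamma\mu_2^2=\alpha_4,\qquad\mu_1^2-\mu_2^2=\tfrac13\xi^2s(4-s),\\
\tfrac32\Gamma(\mu_0^2-\mu_2^2)-2\Gamma(\mu_1^2-\mu_2^2)=\alpha_1.
\end{gather*}
We find that $\eta D_0+K^*M_0-\sigma^L$ is a scalar multiple of $I$, which only changes the pressure.
\end{proof}

\subsection{Existence of the Hilbert expansion}

The error made by $u^a$ contains $\pa_tQ_3$, so we keep track of time derivatives. Let
\[
Y^m=\{w:\ \pa_t^iw\in L^\infty H^{m-2i}\text{ for }0\le2i\le m\}.
\]
For $m\ge2$ this is an algebra, by the Sobolev product rule
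\[
H^{m-2i}\cdot H^{m-2l}\subset H^{m-2i-2l}\qquad(2i+2l\le m).
\]
The same rule lets us trade one time derivative for two space derivatives in a second-order evolution system for $w$. Indeed, differentiating the system $i$ times in $t$ bounds $\pa_t^{i+1}w$ in $H^{m-2i-2}$ in terms of the norms of $\pa_t^lw$ in $H^{m-2l}$, $l\le i$. Applied to \eqref{EL} and \eqref{nt} with $w=(v_0,\na n)$, this gives
\[
v_0,\na n\in Y^k,\qquad\pa_tn,M_0\in Y^{k-1}.
\]
In particular, multiplication by $n$ preserves $Y^m$ for $2\le m\le k$. So do $\Pin$, $\Pout$ and $\CH^{-1}\Pout$.

\begin{proposition}\label{prop:Hilbert}
Correctors exist for any prescribed $v_j(0)\in H^{k-3j}$ and $\Pin Q_j(0)\in H^{k+1-3j}$, $j=1,2$. All correctors satisfy
\begin{equation}\label{reg}
v_j\in Y^{k-3j},\quad Q_j\in Y^{k+1-3j}\quad(j=1,2),\qquad Q_3\in Y^{k-7}.
\end{equation}
\end{proposition}

\begin{proof}
Write $q_j=\Pin Q_j$ and $Q_j^\perp=\Pout Q_j$. We regard $M_j$ as an unknown and split \eqref{Mj} into
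\begin{gather}
\Pin(M_j-\CL Q_j-B_j)=0,\label{in}\\
Q_{j+1}^\perp=\CH^{-1}\Pout(M_j-\CL Q_j-B_j).\label{out}
\end{gather}
For $j=0$, the field $M_0$ is forced by \eqref{M0}. Then \eqref{hier} and \eqref{in} hold by Proposition \ref{prop:EL}, and \eqref{out} determines $Q_1^\perp\in Y^{k-1}$.

Now let $j\in\{1,2\}$ and $m=k-3j$. Suppose that the lower orders have been treated, so that $Q_j^\perp\in Y^{m+2}$ is known. The term $\Pin B_j$ is affine in $q_j$. This is clear for $j=2$ and follows from Lemma \ref{lem:spec}(ii) for $j=1$. Put
\[
u=(v_j,q_j),\qquad M=M_j-\Pin(\CL Q_j^\perp+B_j).
\]
In these unknowns, \eqref{hier} and \eqref{in} are precisely the system \eqref{lim}, with
\[
\ell u+f=\ell_0u_j+g_j+\Lambda\big(0,\Pin(\CL Q_j^\perp+B_j)\big)-(0,\pa_tQ_j^\perp).
\]
Here $f\in Y^m$. The coefficients of $\ell$ are polynomials in $n$ and in elements of $Y^{m+2}\subset L^\infty W^{m,\infty}$. Corollary \ref{cor:limit} therefore provides a solution with $w=(v_j,q_j,\na q_j)\in L^\infty H^m$.

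Consider any such solution. Since $\CH q_j=0$, Lemma \ref{lem:key} gives $\Pout\pa_tq_j=\Pout\CA_tq_j$. If $F'$ denotes the second component of $\ell u+f$, then \eqref{lim} yields
\[
M=\Pin\CL q_j+\Gamma\Pout\big(K\na v_j+F'-\CA_tq_j\big).
\]
Substituting this into \eqref{lim} gives a second-order evolution system for $w$. Trading derivatives as above, we obtain $w\in Y^m$, and then $M,\pa_tq_j\in Y^{m-1}$. Thus $v_j\in Y^m$, $Q_j\in Y^{m+1}$ and $M_j\in Y^{m-1}$.

Finally, \eqref{out} determines $Q_{j+1}^\perp\in Y^{m-1}$. For $j=1$ this is the regularity needed at the next order. For $j=2$ it gives $Q_3=Q_3^\perp\in Y^{k-7}$.
\end{proof}

\begin{remark}
The correctors in \cite{WZZ} satisfy $v_j\in C([0,T];H^{k-4j})$, $Q_j\in C([0,T];H^{k+1-4j})$ for $j=1,2$, and $Q_3\in C([0,T];H^{k-9})$. These properties follow from \eqref{reg}, because $Y^m\subset C([0,T];H^{m-1})$. Conversely, any solution of \eqref{Mj}--\eqref{hier} with $\Pin Q_3=0$ and these properties for some $k\ge20$ is a set of correctors in our sense for $k=13$. So Theorem \ref{thm:main} covers every choice allowed in \cite{WZZ}.
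\end{remark}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The system for the remainder}

Let $0<\ve\le1$. Call a coefficient \emph{bounded} if it is bounded in $L^\infty W^{2,\infty}$ uniformly in $\ve$. For $u=(v,Q)\in X^2$, put
\[
M=\CM_\ve Q,\qquad W=(v,Q,\na Q,\na v,M).
\]

\begin{lemma}\label{lem:rem}
The pair $u^a+\ve^3u$ solves \eqref{BE} if and only if
\begin{equation}\label{rem}
\pa_tu=\CT\big[\Lambda(\na v,M)+\ell u+r+\Pi(\ve W)\big].
\end{equation}
Here $\ell$ is as in \eqref{lin} and has bounded coefficients, $\|r\|_{L^\infty H^2}\le C$, and $\Pi$ is a polynomial of fixed degree with bounded coefficients. It has no constant term and is affine in $(\ve\na v,\ve M)$.
\end{lemma}

\begin{proof}
By \eqref{hier}, we have $\pa_tu^a=\CT[\Phi(u^a,M^a)-\ve^3r]$, where
\[
r=\sum_{j\ge3}\ve^{j-3}\Phi_j-(0,\pa_tQ_3)
\]
and the sum is finite. By \eqref{reg} and $k\ge13$, the fields $v^a$, $\na u^a$, $M^a$ and $(Q^a-Q_0)/\ve$ are polynomials in $\ve$ with coefficients in $L^\infty H^4$. So they are bounded, as is $Q^a$. Every monomial of $\Phi(u^a,M^a)$ has a factor from $(v^a,\na u^a,M^a)$, and $\pa_tQ_3\in L^\infty H^4$. This gives the bound on $r$.

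Since $\CJ$ is cubic, the field $\ve^{-1}\CJ+\CL$ evaluated at $Q^a+\ve^3Q$ equals $M^a+\ve^3(M+Z)$, where
\[
Z=\frac{\CJ'(Q^a)-\CJ'(Q_0)}\ve\,Q+\frac12\CJ''(Q^a)[\ve Q,\ve Q]+\frac{\ve^2}6\CJ'''[\ve Q,\ve Q,\ve Q].
\]
Thus $Z$ is a linear term in $Q$ plus a polynomial in $\ve Q$ without constant term, both with bounded coefficients. Now expand
\[
\ve^{-3}\Big(\Phi\big(u^a+\ve^3u,\ M^a+\ve^3(M+Z)\big)-\Phi(u^a,M^a)\Big)
\]
by its degree $d$ in $(u,\na u,M+Z)$. The part of degree one is
\[
\Lambda(\na v,M)+\frac{\Lambda_{Q^a}-\Lambda_{Q_0}}\ve(\ve\na v,\ve M)+\Lambda_{Q^a}(0,Z),
\]
plus a linear function of $(v,Q,\na Q)$ with bounded coefficients. This has the required form. A term of degree $d\ge2$ carries the factor $\ve^{3d-3}$, and $3d-3\ge d$. Each of its $d$ arguments can therefore absorb one $\ve$, so the term belongs to $\Pi(\ve W)$. Finally, $\Pi$ is affine in $(\ve\na v,\ve M)$, because $\Phi$ is affine in $(\na v,M)$ and $Z$ depends only on $Q$.
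\end{proof}

\subsection{Completion of the proof}

The norm $\|u\|_{2,\tau}$ controls $(v,Q,\na Q)$ in $L^\infty(0,\tau;H^2)$ and $(\na v,M)$ in $L^2(0,\tau;H^2)$. Each monomial of $\Pi$ has at most one factor of the second kind, and $H^2$ is an algebra. Hence, whenever $\|u\|_{2,\tau},\|u'\|_{2,\tau}\le\ve^{-1}$,
\begin{equation}\label{Pi}
\begin{aligned}
\|\Pi(\ve W)\|_{L^2(0,\tau;H^2)}&\le C,\\
\|\Pi(\ve W)-\Pi(\ve W')\|_{L^2(0,\tau;H^2)}&\le C\ve\|u-u'\|_{2,\tau}.
\end{aligned}
\end{equation}
For $u\in X^2$, let $\Psi(u)\in X^2$ be the solution of \eqref{lin} with $\ell$ from Lemma \ref{lem:rem}, source $f=r+\Pi(\ve W)$, and initial value $u_{0R}=(v_{0R},Q_{0R})$. By Proposition \ref{prop:linear} and \eqref{Pi}, there is $C_1\ge1$, independent of $\ve$, $\tau$ and $u_{0R}$, such that for $u,u'$ as above
\begin{align}
\|\Psi(u)\|_{m,\tau}&\le C_1\big(1+|u_{0R}|_m\big),\qquad m=0,1,2,\label{self}\\
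\|\Psi(u)-\Psi(u')\|_{2,\tau}&\le C_1\ve\|u-u'\|_{2,\tau}.\label{contr}
\end{align}
The hypothesis \eqref{data} gives $|u_{0R}|_0\le CE_0$ and $|u_{0R}|_2\le C\ve^{-1/2}E_0$. Choose $\ve_0\le1$ so that, for $\ve<\ve_0$,
\begin{equation}\label{small}
C_1\ve\big(1+|u_{0R}|_2\big)\le\tfrac12.
\end{equation}
By \eqref{self} and \eqref{contr}, $\Psi$ is then a contraction of the closed ball $\{\|u\|_{2,T}\le\ve^{-1}\}$ of $X^2$. By Lemma \ref{lem:rem}, its fixed point $u_R=(v_R,Q_R)$ gives a solution $u^a+\ve^3u_R$ of \eqref{BE} on $[0,T]$. This solution lies in the stated class, since $(v^a,Q^a-Q_0)\in X^2$ by \eqref{reg}.

Any solution in that class with the same data has a remainder $u\in X^2$ with $\Psi(u)=u$. The function $\tau\mapsto\ve\|u\|_{2,\tau}$ is continuous, and it is at most $\frac12$ at $\tau=0$. By \eqref{self} and \eqref{small}, it takes no value in $(\frac12,1]$. So $u$ lies in the ball, and $u=u_R$.

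Finally, $\CH$ is a bounded multiplication operator and $\ve\le1$, so
\[
\Ef(Q_R,v_R)\le C\big(|u_R|_0^2+\ve^2|u_R|_2^2\big).
\]
By \eqref{self} with $m=0$, we have $|u_R(t)|_0\le C(1+E_0)$. Also $\ve|u_R(t)|_2\le1$, because $u_R$ lies in the ball. Hence $\Ef(Q_R(t),v_R(t))\le C(1+E_0)^2=:E_1$ on $[0,T]$. \qed

\begin{remark}\label{rem:more}
The data entered only through \eqref{small} and the bound on $|u_{0R}|_0$. So the theorem remains true with $\ve^{-1/2}$ in place of $\ve^{-1}$ in \eqref{data}. Under \eqref{data} as stated, interpolation between $L^2$ and $H^3$ gives $\|\CH Q_{0R}\|_{H^1}\le C\ve^{2/3}E_0$. Then \eqref{self} with $m=1$ yields the unweighted bound
\[
\sup_{0\le t\le T}\big(\|v_R(t)\|_{H^1}+\|Q_R(t)\|_{H^2}\big)\le C(1+E_0).
\]
\end{remark}

\end{document}
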